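\documentclass[pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Optimal input states for an SU(1,1) interferometer with phase shifts in two arms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal inputs of a lossless SU(1,1) interferometer with gain $g$ and mean input photon number $N$. First we maximize the quantum Fisher information (QFI) of the phase sum over all Gaussian inputs. The maximum is attained by two squeezed vacua mixed on a balanced beam splitter, and it grows as $2e^{4g}N^2$. At high gain and large $N$ this is four times the optimum for coherent $\otimes$ squeezed vacuum input, and at least three times the QFI of any product Gaussian input. It is not reduced when the phase difference is unknown. For non-Gaussian inputs the QFI is unbounded, so we minimize instead the error of a single estimate of an unknown phase, over all states and measurements. We solve this problem exactly for every $g$ and $N$. The optimal probe is unique, its amplitudes are hypergeometric functions, and its error approaches $2.752\,e^{-2g}/N$.
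\end{abstract}

\maketitle

\section{Introduction}

A central task of quantum metrology is to find the probe that estimates a phase best with given resources \cite{Helstrom,Holevo,Caves}. One way to improve an interferometer is to inject nonclassical light. Another is to amplify the light before it meets the sample. The SU(1,1) interferometer of Yurke \emph{et al.} \cite{Yurke} takes the second route, with nonlinear beam splitters (NBSs) as its mixing elements, and it has been realized with light and with atoms \cite{Hudelist,Anderson,Linnemann}. When the two routes are combined, one has to decide which state to send into the first NBS.

This question is usually studied through the quantum Fisher information (QFI) \cite{Braunstein}, one family of inputs at a time. Sparaciari \emph{et al.} \cite{Sparaciari} and Li \emph{et al.} \cite{Li} treated a phase shift in one arm. Gong \emph{et al.} \cite{Gong} treated phase shifts in two arms. Among coherent $\otimes$ squeezed vacuum inputs with mean photon number $N$, they found that a squeezed vacuum paired with the vacuum is best, with
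\begin{equation}
\mathcal F_0=(N+1)\left[2N\cosh^2(2g)+\sinh^2(2g)\right].
\label{F0}
\end{equation}
You \emph{et al.} \cite{You} then showed that if the phase difference is also unknown, any input with one vacuum port is limited to $(N+1)\sinh^2(2g)$. Later work has covered losses \cite{Zeng}, pairs of identical displaced squeezed states \cite{Zhang}, and particular non-Gaussian inputs \cite{Guo,Roy}.

General optima are known in neighboring settings. Optimal Gaussian probes have been found for a single-mode phase shift \cite{Monras}, for several one- and two-mode Gaussian unitaries \cite{Safranek}, and for passive circuits \cite{Matsubara}. Lv and Liu \cite{Lv} optimized Gaussian probes under a cost on the preparing Hamiltonian. Beyond Gaussian states, Sanders \emph{et al.} \cite{Sanders} studied optimal SU(1,1) phase measurements. The probe that minimizes the error for a completely unknown phase is known when the photons are counted at the sample \cite{Summy,Bandilla,Berry}. To our knowledge, neither the Gaussian nor the unrestricted optimum has been found for the problem of Ref.~\cite{Gong}, where the photons are counted before the NBS. In this paper we obtain both, for all $g$ and $N$.

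In Section II we describe the model and maximize the QFI over Gaussian inputs. In Section III we minimize the phase error over arbitrary inputs and measurements, derive the resulting Heisenberg limit, and compare the two-arm and single-arm cases. Section IV contains the conclusions.

\section{The maximal QFI of Gaussian inputs for an SU(1,1) interferometer}

\subsection{NBS and phase shifts}

The pump phase can be absorbed into the input state, so we take the first NBS to be $U=\exp[g(a^\dagger b^\dagger-ab)]$ with $g>0$. We write
\begin{equation}
c=\cosh g,\quad s=\sinh g,\quad t=\tanh g,\quad C=\cosh 2g,\quad S=\sinh 2g,
\end{equation}
so that $U^\dagger aU=ca+sb^\dagger$ and $U^\dagger bU=cb+sa^\dagger$. With $K=a^\dagger a+b^\dagger b$ and $D=a^\dagger a-b^\dagger b$, the phase shifts in the two arms act as
\begin{equation}
e^{i\phi_1a^\dagger a+i\phi_2b^\dagger b}=e^{i(\phi K+\phi_dD)/2},\qquad \phi=\phi_1+\phi_2,\quad \phi_d=\phi_1-\phi_2 .
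\end{equation}
The parameter of interest is $\phi$. The operator $D$ commutes with $U$, while
\begin{align}
U^\dagger KU+1&=C(K+1)+S(ab+a^\dagger b^\dagger),\label{fwd}\\
UKU^\dagger+1&=C(K+1)-S(ab+a^\dagger b^\dagger).\label{bwd}
\end{align}
The input may be mixed, entangled between $a$ and $b$, and correlated with an ancilla. The resource constraint is $\langle K\rangle_{\rm in}\le N$ with $N>0$. Everything after the phase shifts, including a second NBS or reference beams, is part of the measurement. There are no losses.

When $\phi_d$ is known, the QFI obeys \cite{Braunstein}
\begin{equation}
\mathcal F\le \mathrm{Var}_{\rm in}(U^\dagger KU),
\label{var}
\end{equation}
with equality for pure inputs. When $\phi_d$ is unknown, $\mathcal F$ is replaced by the Schur complement $\mathcal F_{\rm eff}\le\mathcal F$ of the two-parameter QFI matrix \cite{You}. For pure inputs,
\begin{equation}
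\mathcal F_{\rm eff}=\min_{\lambda\in\mathbb R}\mathrm{Var}_{\rm in}(U^\dagger KU-\lambda D).
\label{eff}
\end{equation}

\subsection{QFI}

Introduce the modes $d_1=(a+b)/\sqrt2$ and $d_2=i(a-b)/\sqrt2$. Since $d_1^2+d_2^2=2ab$, the NBS squeezes each of them by $g$. In terms of their quadratures $R=(x_1,x_2,p_1,p_2)^T$,
\begin{equation}
U^\dagger KU+1=\tfrac12R^TGR,\qquad G=\mathrm{diag}(e^{2g},e^{2g},e^{-2g},e^{-2g}).
\end{equation}
Let the reduced input state of $a$ and $b$ be Gaussian, with mean $m$ and covariance matrix $\sigma$, normalized so that $\sigma=I$ for the vacuum. Wick's theorem gives
\begin{align}
\mathrm{Var}_{\rm in}(U^\dagger KU)&=\tfrac18\mathrm{Tr}[(G\sigma)^2]+\tfrac12m^TG\sigma Gm-\tfrac12\label{wick}\\
&=\tfrac18\mathrm{Tr}[(G\Sigma)^2]-\tfrac12(m^TGm)^2-\tfrac12,
\label{wick2}
\end{align}
where $\Sigma=\sigma+2mm^T$. The photon number is given by $\mathrm{Tr}\,\Sigma=4(\langle K\rangle_{\rm in}+1)$.

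We bound Eq.~(\ref{wick2}) with trace inequalities, as was done for passive circuits in Ref.~\cite{Matsubara}. Let $\lambda_1\ge\dots\ge\lambda_4$ be the eigenvalues of $\Sigma$. Then
\begin{equation}
\mathrm{Tr}[(G\Sigma)^2]\le\mathrm{Tr}[G^2\Sigma^2]\le\sum_{j=1}^2\left(e^{4g}\lambda_j^2+e^{-4g}\lambda_{5-j}^2\right).
\label{trace}
\end{equation}
The gap in the first inequality is half the squared Frobenius norm of $[G,\Sigma]$. The second holds because the trace of $\Sigma^2$ over a two-dimensional subspace is at most $\lambda_1^2+\lambda_2^2$.

By Williamson's theorem \cite{Weedbrook}, $\Sigma\ge\sigma\ge TT^T$ for some symplectic matrix $T$. The eigenvalues of $TT^T$ come in reciprocal pairs, so monotonicity of eigenvalues gives $\lambda_j\lambda_{5-j}\ge1$. Define $r_j\ge0$ by $\lambda_j+\lambda_{5-j}=2\cosh2r_j$. It follows that $\cosh 2r_j\le\lambda_j\le e^{2r_j}$. At fixed $r_j$, the $j$th term in Eq.~(\ref{trace}) increases with $\lambda_j$ on this interval, so it is at most $2\cosh(4g+4r_j)$. Therefore
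\begin{equation}
\mathcal F\le\tfrac12\sum_{j=1}^2\sinh^2(2g+2r_j),\qquad \cosh2r_1+\cosh2r_2\le2(N+1).
\label{two}
\end{equation}
For any real $r_1$ and $r_2$, the state
\begin{equation}
|r_1,r_2\rangle_{\rm G}=\exp\Big[\sum_{j=1}^2\frac{r_j}{2}\big(d_j^{\dagger2}-d_j^2\big)\Big]|0,0\rangle
\label{gstate}
\end{equation}
attains the first bound in Eq.~(\ref{two}) and has $2(\langle K\rangle_{\rm in}+1)=\cosh2r_1+\cosh2r_2$.

It remains to divide the photons between $d_1$ and $d_2$. The bound increases with each $r_j\ge0$, so the constraint is saturated. Put $u=r_1+r_2$ and $v=|r_1-r_2|$. Then $\cosh u\cosh v=N+1$, and the bound becomes
\begin{equation}
\Phi(u)=\frac12\cosh(4g+2u)\left[\frac{2(N+1)^2}{\cosh^2u}-1\right]-\frac12,\qquad 0\le u\le u_N=\mathrm{arccosh}(N+1).
\label{Phi}
\end{equation}
Using $\sinh(4g+2u)+\sinh4g=2\sinh(4g+u)\cosh u$, we find
\begin{equation}
\Phi'(u)=\frac{2\sinh(4g+u)}{\cosh^3u}\left[(N+1)^2-h(u)\right],\qquad
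h(u)=\cosh^3u\left[\cosh u-\frac{\sinh4g}{2\sinh(4g+u)}\right].
\end{equation}
The function $h$ increases strictly from $1/2$ to infinity. Hence $h(u)=(N+1)^2$ has a single positive root $u_*$, and $\Phi$ has a unique maximum at $u=\min(u_*,u_N)$. Since $h(u)<\cosh^4u$, we have $v<u$ there, so both $r_j$ are positive. The endpoint $u_N$, where $r_1=r_2$, is selected exactly when $h(u_N)\le\cosh^2u_N$. This condition rearranges to
\begin{equation}
2N(N+2)\left[1+\frac{\sqrt{N(N+2)}}{N+1}\coth4g\right]\le1 .
\label{thr}
\end{equation}
Its left side increases with $N$, so it defines a threshold $N_c(g)$, which rises to $2/\sqrt3-1$ as $g\to\infty$.

Finally, equality in all the steps above requires $m=0$ and $[G,\sigma]=0$. It also requires the $x$ block of $\sigma$ to have eigenvalues $e^{2r_j}$ and the $p$ block to have eigenvalues $e^{-2r_j}$. Such a state is pure, and it differs from Eq.~(\ref{gstate}) by a real rotation of $(d_1,d_2)$, which is of the form $e^{i\theta D}$. We have proved the following.

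\medskip\noindent\textbf{Result 1.} \emph{The maximal QFI over all Gaussian inputs with $\langle K\rangle_{\rm in}\le N$ is}
\begin{equation}
\mathcal F_{\rm G}=\Phi(u),\qquad u=\min(u_*,u_N).
\label{FG}
\end{equation}
\emph{Up to $e^{i\theta D}$, the only maximizer is $|r_1,r_2\rangle_{\rm G}$ with $r_{1,2}=(u\pm v)/2$ and $\cosh v=(N+1)/\cosh u$. For $N\le N_c(g)$ it is a two-mode squeezed vacuum, and $\mathcal F_{\rm G}=\sinh^2(2g+u_N)$. For $N>N_c(g)$ the two squeezing parameters are unequal.}

\subsection{Comparison with product inputs}

A nearly optimal choice at large $N$ is $\sinh^2r_1=N$, $r_2=0$. This is the optimal input of Ref.~\cite{Gong} sent through a balanced beam splitter, with a suitable phase, before the NBS. Inserting it in Eq.~(\ref{two}) gives
\begin{equation}
\mathcal F_{\rm G}-\mathcal F_0\ge(2N+1)\left[NS^2+\sqrt{N(N+1)}\,\sinh4g\right]>0 .
\end{equation}
The same state gives the lower bound in
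\begin{equation}
2e^{4g}N(N+1)\le\mathcal F_{\rm G}\le2e^{4g}(N+1)^2 .
\label{sand}
\end{equation}
The upper bound follows from Eq.~(\ref{Phi}) and $\cosh(4g+2u)\le2e^{4g}\cosh^2u$. Thus $\mathcal F_{\rm G}/\mathcal F_0\to4/(1+e^{-4g})^2$ as $N\to\infty$.

The optimal state has $m=0$ and $\langle ab\rangle>0$, so it is not a product state of $a$ and $b$. Every product Gaussian input is therefore strictly worse, and we can bound by how much. In the quadratures of $a$ and $b$, the matrix $G$ has diagonal blocks $CI$ and off-diagonal blocks $SZ$, where $Z=\mathrm{diag}(1,-1)$. For $\sigma=\sigma_a\oplus\sigma_b$,
\begin{align}
\mathrm{Tr}[(G\sigma)^2]&=C^2(\mathrm{Tr}\,\sigma_a^2+\mathrm{Tr}\,\sigma_b^2)+2S^2\,\mathrm{Tr}(Z\sigma_aZ\sigma_b)\le C^2(\mathrm{Tr}\,\sigma)^2,\\
m^TG\sigma Gm&\le(C^2+S^2)\,|m|^2\,\mathrm{Tr}\,\sigma .
\end{align}
The second line uses the Cauchy--Schwarz inequality on each block of $Gm$. With $y=\mathrm{Tr}\,\sigma/2$ we have $|m|^2\le2(N+1)-y$. Equation (\ref{wick}) is then at most $C^2y^2/2+y(2N+2-y)\cosh4g$, and maximizing over $y$ gives
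\begin{equation}
\mathcal F_{\rm prod}\le\frac{2(N+1)^2\cosh^2(4g)}{C^2+2S^2}.
\label{prod}
\end{equation}
As $g\to\infty$, the ratio of the lower bound in Eq.~(\ref{sand}) to this bound tends to $3N/(N+1)$.

The improvement over Ref.~\cite{Gong} is much larger when $\phi_d$ is unknown. The exchange $a\leftrightarrow b$ maps $d_2$ to $-d_2$. It preserves the state (\ref{gstate}) and the operator $U^\dagger KU$, and it reverses $D$. The covariance of these two operators therefore vanishes, and Eq.~(\ref{eff}) gives $\mathcal F_{\rm eff}=\mathcal F_{\rm G}$. So Eq.~(\ref{FG}) is also the Gaussian maximum of $\mathcal F_{\rm eff}$. It is quadratic in $N$, whereas the input of Ref.~\cite{Gong} has $\mathcal F_{\rm eff}=(N+1)S^2$.

Homodyne detection attains $\mathcal F_{\rm G}$ at a given working point, as it does for a single mode \cite{Monras}. Compensate the working point so that $\phi_d=0$, and separate $d_1$ from $d_2$ with a beam splitter. These modes hold independent squeezed vacua with parameters $\rho_j=g+r_j$, each rotated by $\phi/2$. A quadrature of mode $j$ has variance $V_j\propto\cosh2\rho_j+\sinh2\rho_j\cos(\chi_j-\phi)$, where $\chi_j$ is set by the local oscillator. Its Fisher information $\frac12(\partial_\phi\ln V_j)^2$ equals $\frac12\sinh^22\rho_j$ when $\cos(\chi_j-\phi)=-\tanh2\rho_j$. The two contributions add up to $\mathcal F_{\rm G}$. The score for $\phi_d$ is odd in the second outcome and the score for $\phi$ is even, so the classical Fisher matrix is diagonal as well.

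\section{The minimal phase error of arbitrary inputs}

The restriction to Gaussian inputs cannot be dropped from Result 1. For $k\ge2$ and $\epsilon=N/(2k)\le1$, the input $\sqrt{1-\epsilon}\,|0,0\rangle+\sqrt\epsilon\,|k,k\rangle$ has $N$ photons and $\mathcal F\ge C^2N(2k-N)$, which diverges with $k$. Divergences of this kind are well known \cite{Rivas}, and they do not yield a small error for an unknown phase \cite{Berry}.

We therefore turn to the error itself. For a measurement $\Pi(d\hat\phi)$ that returns an estimate $\hat\phi$, we use the standard periodic cost \cite{Holevo,Berry}
\begin{equation}
\delta^2=\Big\langle4\sin^2\frac{\hat\phi-\phi}{2}\Big\rangle=2-2\,\mathrm{Re}\,\langle e^{i(\hat\phi-\phi)}\rangle .
\end{equation}
The average is over the outcomes and over $\phi$ uniform in $[0,4\pi)$, the full period at fixed $\phi_d$. We allow the measurement to depend on $\phi_d$. Let $\delta_{\min}$ be the infimum over all inputs with $\langle K\rangle_{\rm in}\le N$ and all measurements. The optimal strategy will turn out to have the same error for all $\phi_1$ and $\phi_2$. Hence $\delta_{\min}$ is also the optimum when $\phi_d$ is unknown, and when the average is replaced by the worst case.

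\subsection{Twin Fock states}

Let $\psi=(\psi_n)_{n\ge0}$ be a real normalized sequence, and set $\psi_{-1}=0$. Define $\bar n=\sum_nn\psi_n^2$ and
\begin{equation}
\mathcal E[\psi]=\sum_{n\ge-1}(\psi_{n+1}-\psi_n)^2=2-2\sum_{n\ge0}\psi_n\psi_{n+1},\qquad
W[\psi]=\sum_{n\ge0}(n+1)(\psi_{n+1}-\psi_n)^2 .
\end{equation}
Consider the input $U^\dagger\sum_n\psi_n|n,n\rangle$. By Eq.~(\ref{bwd}), its mean photon number $\mathcal N[\psi]$ can be written in three equivalent ways:
\begin{align}
\mathcal N[\psi]&=C(2\bar n+1)-2S\sum_{n\ge0}(n+1)\psi_n\psi_{n+1}-1\label{N1}\\
&=e^{-2g}(2\bar n+1)+SW[\psi]-1\label{N2}\\
&=2\sum_{n\ge0}(n+1)(c\psi_{n+1}-s\psi_n)^2 .\label{N3}
\end{align}
After the phase shifts the state is $\sum_n\psi_ne^{in\phi}|n,n\rangle$, which does not depend on $\phi_d$. On this subspace, the canonical measurement \cite{Holevo,Sanders}
\begin{equation}
\Pi(d\hat\phi)=\sum_{n,n'}e^{i(n-n')\hat\phi}\,|n,n\rangle\langle n',n'|\,\frac{d\hat\phi}{2\pi}
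\label{can}
\end{equation}
gives $\delta^2=\mathcal E[\psi]$ for every $\phi$.

No other strategy does better. To see this, purify an arbitrary input into the ancilla. Let $\Psi_k$ be the component with $K=k$ after the NBS, and let $p_k=\|\Psi_k\|^2$. The operator $Y=e^{-i\phi_dD/2}\big[\int e^{i\hat\phi}\,\Pi(d\hat\phi)\big]e^{i\phi_dD/2}$ has norm at most one. Averaging over $\phi$ gives $\langle e^{i(\hat\phi-\phi)}\rangle=\sum_k\langle\Psi_k|Y|\Psi_{k+2}\rangle$, so
\begin{equation}
\delta^2\ge2-2\sum_k\sqrt{p_kp_{k+2}} .
\label{dlow}
\end{equation}
On the sector $K=k+2$, the operator $ab$ has norm $\max\sqrt{n_an_b}\le(k+2)/2$. Equation (\ref{bwd}) therefore gives
\begin{equation}
\langle K\rangle_{\rm in}+1\ge C\sum_k(k+1)p_k-S\sum_k(k+2)\sqrt{p_kp_{k+2}} .
\label{Nlow}
\end{equation}
Now put $\psi_n=\sqrt{p_{2n}+p_{2n+1}}$ and $P=\sum_np_{2n+1}$. The Cauchy--Schwarz inequality gives
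\begin{equation}
\sqrt{p_{2n}p_{2n+2}}+\sqrt{p_{2n+1}p_{2n+3}}\le\psi_n\psi_{n+1},\qquad \sum_n\sqrt{p_{2n+1}p_{2n+3}}\le P .
\end{equation}
Inserting these in Eqs.~(\ref{dlow}) and (\ref{Nlow}), and using Eq.~(\ref{N1}), we obtain
\begin{equation}
\delta^2\ge\mathcal E[\psi],\qquad \langle K\rangle_{\rm in}\ge\mathcal N[\psi]+e^{-2g}P .
\label{red}
\end{equation}
Thus $\delta_{\min}^2$ is the infimum of $\mathcal E[\psi]$ subject to $\mathcal N[\psi]\le N$.

\subsection{Optimal states}

For $\gamma>0$ consider the quadratic form
\begin{equation}
Q_\gamma[\psi]=\sum_{n\ge-1}(n+1+\gamma)(c\psi_{n+1}-s\psi_n)^2
=\tfrac12\mathcal N[\psi]+\tfrac12\gamma S\,\mathcal E[\psi]+\gamma e^{-2g},
\label{Q}
\end{equation}
where the second equality holds for normalized $\psi$. A Lagrange multiplier for the error thus only shifts the weight $n+1$ in Eq.~(\ref{N3}). This is what makes the problem solvable.

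By Eq.~(\ref{N2}) and $W\le2(2\bar n+1)$, the form is closed on the space $\mathcal V$ of sequences with $\sum_n(n+1)\psi_n^2<\infty$. This space embeds compactly in $\ell^2$, so the spectrum is discrete. It is also positive. Finitely supported sequences are dense in $\mathcal V$, so the eigenvectors are exactly the nonzero solutions in $\mathcal V$ of
\begin{equation}
c(n+\gamma)(c\psi_n-s\psi_{n-1})-s(n+1+\gamma)(c\psi_{n+1}-s\psi_n)=\nu\psi_n,\qquad n\ge0,
\label{rec}
\end{equation}
with $\psi_{-1}=0$. A solution is determined by $\psi_0$, so each eigenvalue is simple.

Let $\nu(\gamma)$ be the lowest eigenvalue and $\psi^\gamma$ its normalized eigenvector. Taking absolute values does not increase $Q_\gamma$, so we may take $\psi^\gamma\ge0$. If one entry vanished, Eq.~(\ref{rec}) would force its neighbors, and hence all entries, to vanish. So $\psi^\gamma_n>0$ for all $n\ge0$.

To solve the recurrence, substitute $\psi_n=t^nf(n+\gamma)$ and write $\nabla f(x)=f(x)-f(x-1)$. Equation (\ref{rec}) becomes
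\begin{equation}
c^2x\,\nabla f(x)-s^2(x+1)\,\nabla f(x+1)=\nu f(x),\qquad x=n+\gamma .
\label{meix}
\end{equation}
This is the Meixner difference equation \cite{Koekoek} on a shifted lattice. Recurrences with such shifted coefficients are familiar from linear birth and death processes \cite{Ismail}. For $\nu>0$ and $x>-1$, a solution is
\begin{equation}
f_\nu(x)=\sum_{k\ge0}\alpha_k\,e_\nu(x+k)
=\frac{\Gamma(x+1)}{\Gamma(x+1-\nu)}\,{}_2F_1(-\nu,x+1;x+1-\nu;t^2),
\label{f}
\end{equation}
where $\alpha_k=(-\nu)_k\,t^{2k}/k!$ and $e_\nu(y)=\Gamma(y+1)/\Gamma(y+1-\nu)$. The series converges because $t<1$, and it serves as the definition when $x+1-\nu$ is a nonpositive integer.

We verify Eq.~(\ref{meix}) for $x>0$ using the elementary relations
\begin{equation}
y\,\nabla e_\nu(y)=\nu e_\nu(y)=(y+1-\nu)\,\nabla e_\nu(y+1),\qquad (k+1)\alpha_{k+1}=t^2(k-\nu)\alpha_k .
\end{equation}
Writing $x=(x+k)-k$ in each term of the series gives
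\begin{equation}
x\,\nabla f_\nu(x)=\nu f_\nu(x)-t^2\sum_k(k-\nu)\alpha_k\,\nabla e_\nu(x+k+1).
\end{equation}
The left side of Eq.~(\ref{meix}) is therefore
\begin{equation}
c^2\nu f_\nu(x)-s^2\sum_k\alpha_k(x+k+1-\nu)\,\nabla e_\nu(x+k+1)=(c^2-s^2)\,\nu f_\nu(x)=\nu f_\nu(x).
\end{equation}

By dominated convergence, $f_\nu(x)/x^\nu\to\sum_k\alpha_k=(1-t^2)^\nu$ as $x\to\infty$. So $t^nf_\nu(n+\gamma)$ is a nonzero solution that lies in $\mathcal V$. It is the only one up to a factor. Indeed, for two solutions $\psi$ and $\xi$ of the recurrence, $(n+1+\gamma)(\psi_n\xi_{n+1}-\psi_{n+1}\xi_n)$ is constant for $n\ge-1$, and it tends to zero if both lie in $\mathcal V$. The boundary condition $\psi_{-1}=0$ now shows that the eigenvalues are exactly the positive roots $\nu$ of $f_\nu(\gamma-1)=0$.

Next we relate $\gamma$ to $N$. The parameter $\gamma$ multiplies a bounded operator in Eq.~(\ref{Q}). The simple eigenvalue $\nu(\gamma)$ is therefore analytic, and its derivative is the expectation of that operator \cite{Kato}. This gives
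\begin{equation}
\mathcal N[\psi^\gamma]=2\left[\nu(\gamma)-\gamma\nu'(\gamma)\right],\qquad
\mathcal E[\psi^\gamma]=\frac2S\left[\nu'(\gamma)-e^{-2g}\right].
\label{par}
\end{equation}
The trial sequence $\psi_n\propto t^n$ gives $\nu(\gamma)\le\gamma$, so $\mathcal N[\psi^\gamma]\to0$ as $\gamma\to0$. For every normalized $\xi\in\mathcal V$, minimality gives $\mathcal E[\psi^\gamma]\le\mathcal E[\xi]+\mathcal N[\xi]/(\gamma S)$. Choosing $\xi$ flat over many levels shows that $\mathcal E[\psi^\gamma]\to0$ as $\gamma\to\infty$. The normalized sequences with $\mathcal N$ below any fixed bound form a compact set in $\ell^2$, on which $\mathcal E$ has no zero. Hence $\mathcal N[\psi^\gamma]\to\infty$. By continuity, every $N>0$ equals $\mathcal N[\psi^\gamma]$ for some $\gamma$.

Equations (\ref{red}) and (\ref{Q}) show that every strategy satisfies
\begin{equation}
N+\gamma S\,\delta^2\ge2\nu(\gamma)-2\gamma e^{-2g}\qquad\text{for all }\gamma>0 .
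\end{equation}
When $\mathcal N[\psi^\gamma]=N$, the probe $\psi^\gamma$ with the measurement (\ref{can}) achieves equality. Conversely, equality forces $P=0$, $\psi=\psi^\gamma$, and equality in Eq.~(\ref{Nlow}). Since all $\psi_n^\gamma$ are positive, the last condition requires $\Psi_{2n}=\psi^\gamma_n|n,n\rangle\otimes|\omega\rangle$, with the same ancilla vector $|\omega\rangle$ for all $n$. We have proved the following.

\medskip\noindent\textbf{Result 2.} \emph{Let $\nu(\gamma)$ be the smallest positive root of $f_\nu(\gamma-1)=0$. For all $g>0$ and $N>0$,}
\begin{equation}
\delta_{\min}^2=\max_{\gamma>0}\frac{2\nu(\gamma)-2\gamma e^{-2g}-N}{\gamma\sinh2g}.
\label{dmin}
\end{equation}
\emph{Equation (\ref{par}) gives the same curve in parametric form. The unique optimal input is}
\begin{equation}
|\Psi_{\rm in}\rangle\propto U^\dagger\sum_{n\ge0}t^nf_{\nu(\gamma)}(n+\gamma)\,|n,n\rangle,\qquad N=2\left[\nu(\gamma)-\gamma\nu'(\gamma)\right],
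\end{equation}
\emph{and the measurement (\ref{can}) is optimal for it.}

\medskip
For integer $\nu$ the solution is elementary. Then $f_\nu$ is a Meixner polynomial of degree $\nu$, whose zeros are real and positive. Choosing $\gamma-1$ to be the largest zero gives a positive eigenvector, which must be the lowest one. Since $U|0,0\rangle\propto\sum_nt^n|n,n\rangle$, the optimal input is proportional to $f_\nu(\gamma+U^\dagger KU/2)|0,0\rangle$. It contains at most $\nu$ photon pairs.

For $\nu=1$ we have $f_1(x)\propto x-s^2$, so $\gamma=c^2$ and $\psi_n\propto(n+1)t^n$. Summing the series gives
\begin{equation}
|\Psi_{\rm in}\rangle=\frac{\cosh g\,|0,0\rangle+\sinh g\,|1,1\rangle}{\sqrt{\cosh2g}},\qquad N=1-\frac1{\cosh2g},\qquad \delta_{\min}^2=2(1-\tanh2g).
\label{pair}
\end{equation}
The vacuum input has $\delta^2=2(1-\tanh g)$. A seed of less than one photon on average is thus worth exactly as much as doubling $g$, and no seed of the same energy does better.

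\subsection{Heisenberg limit}

We now bound Eq.~(\ref{dmin}) by explicit expressions. Let $z_A=-2.338\ldots$ be the first zero of the Airy function, and let
\begin{equation}
\kappa=2(|z_A|/3)^{3/2}=1.376\ldots
\end{equation}
This is the constant that governs phase estimation without an amplifier \cite{Summy,Bandilla,Berry}, and we use the Airy profile of those works. The lowest Dirichlet eigenvalue of $-d^2/dx^2+\beta^3x$ on $x\ge0$ is $|z_A|\beta^2$. Optimizing over $\beta$ shows that any function $q$ with $q(0)=0$ obeys
\begin{equation}
\int q'^2\,\Big(\int xq^2\Big)^2\ge\kappa^2\Big(\int q^2\Big)^3 .
\label{airy}
\end{equation}

For the lower bound, let $q$ be the piecewise linear function with $q(j)=\psi_{j-1}$ at the integers $j\ge0$. Then $\int q'^2=\mathcal E$ and $\int q^2=1-\mathcal E/6$. Convexity of the square gives $\int xq^2\le\bar n+1$. Hence
\begin{equation}
(\bar n+1)\sqrt{\mathcal E}\ge\kappa(1-\mathcal E/6)^{3/2}\ge\kappa(1-\mathcal E/4).
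\end{equation}
If $\sqrt{\mathcal E}<\kappa/(\bar n+3/2)$, then $\kappa^2<3$ makes the right side larger than $\kappa(\bar n+1)/(\bar n+3/2)$, which is a contradiction. So
\begin{equation}
\sqrt{\mathcal E[\psi]}\ge\frac{\kappa}{\bar n+3/2},
\label{low}
\end{equation}
and Eq.~(\ref{N2}) supplies the bound $2\bar n+1\le e^{2g}(N+1)$.

For the upper bound, take a normalized $q(x)\propto\mathrm{Ai}(z_A+\beta x)$ for $x\ge0$, with $q=0$ for $x<0$. Choose $\beta$ so that $\int xq^2=\ell$. At $\beta=1$ the first two moments of $q^2$ are $2|z_A|/3$ and $8z_A^2/15$ \cite{Vallee}. Integrating by parts with $q''=(x+z_A)q$ and then rescaling gives
\begin{equation}
\int q'^2=\frac{\kappa^2}{\ell^2},\qquad\int xq'^2=\frac{3\kappa^2}{5\ell}.
\end{equation}
Set $\psi_n=(\int_n^{n+1}q^2)^{1/2}$. The triangle and Cauchy--Schwarz inequalities give
\begin{equation}
(\psi_{n+1}-\psi_n)^2\le\int_n^{n+1}[q(x+1)-q(x)]^2\,dx\le\int\Lambda(x-n-1)\,q'(x)^2\,dx,
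\end{equation}
where $\Lambda(x)=\max(0,1-|x|)$. Since $\sum_j\Lambda(x-j)=1$ and $\sum_jj\Lambda(x-j)=x$, this sequence satisfies
\begin{equation}
\bar n\le\ell,\qquad\mathcal E\le\frac{\kappa^2}{\ell^2},\qquad W\le\frac{3\kappa^2}{5\ell}.
\label{trial}
\end{equation}
With $y=2\ell e^{-2g}$, Eq.~(\ref{N2}) gives $\mathcal N+1\le y+e^{-2g}+3\kappa^2/(5y)$. For $N\ge3$ choose $y=N+1-e^{-2g}-2/N$. Then $y\ge7N/9$, so $3\kappa^2/(5y)\le2/N$ and $\mathcal N\le N$. Together with Eq.~(\ref{low}), this proves the following.

\medskip\noindent\textbf{Result 3.} \emph{For all $g>0$ and $N\ge3$,}
\begin{equation}
\frac{2\kappa}{e^{2g}(N+1)+2}\le\delta_{\min}\le\frac{2\kappa}{e^{2g}(N+1-2/N)-1}.
\label{HL}
\end{equation}
\emph{The lower bound holds for all $N$. In particular, $Ne^{2g}\delta_{\min}\to2\kappa=2.752\ldots$ as $N\to\infty$, uniformly in $g$.}

\medskip
Inputs with one vacuum port, including the optimum of Ref.~\cite{Gong}, cannot reach this scaling when both phases are unknown. Averaging over $\phi_1$ and $\phi_2$ couples $|n_a,n_b\rangle$ only to $|n_a+1,n_b+1\rangle$. The argument leading to Eq.~(\ref{dlow}) then applies separately to each photon number $k$ in the occupied port. For given $k$, the number of created pairs has variance $(k+1)S^2/4$. The number--phase relation $4\,\mathrm{Var}(n)(1-\mu^2)\ge\mu^2$, with $\mu=1-\mathcal E/2$ \cite{Holevo}, gives $\mathcal E\ge1-\mu^2\ge1/[1+(k+1)S^2]$. Averaging over $k$ and using convexity,
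\begin{equation}
\delta^2\ge\frac1{1+(N+1)S^2}.
\label{vac}
\end{equation}
For the parameters $N=200$ and $g=1.5$ used in Ref.~\cite{Gong}, this gives $\delta>7\times10^{-3}$. Equation (\ref{HL}) places $\delta_{\min}$ between $6.81\times10^{-4}$ and $6.82\times10^{-4}$.

\subsection{Phase shift in a single arm}

For the inputs of Ref.~\cite{Gong}, the single-arm QFI can lie on either side of the two-arm QFI. After optimization the ordering is definite. Let $\phi_1=\phi$, and let $\phi_2=0$ be known. The state in Result 1 has single-arm QFI $\mathrm{Var}(U^\dagger KU+D)=\mathcal F_{\rm G}+\mathrm{Var}(D)$, and the state in Result 2 has the same error as before. So the optimized single-arm case is never worse.

We can also find its leading behavior. Equation (\ref{bwd}) gives
\begin{equation}
C(UKU^\dagger+1)-(a^\dagger a+1)=(Cb-Sa^\dagger)^\dagger(Cb-Sa^\dagger)\ge0 .
\end{equation}
The mean photon number in the sensing arm therefore obeys $\bar n_a+1\le C(N+1)$.

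A one-mode Gaussian state has $\mathrm{Var}(a^\dagger a)\le2\bar n_a(\bar n_a+1)$ \cite{Monras}, which bounds the single-arm QFI from above. For a lower bound, put a squeezed vacuum with $\sinh^2r=N$ in the input mode $(ca+sb)/\sqrt C$, antisqueezed in $x$. The sensing arm then has $\sigma_{xx}=Ce^{2r}$ and $\sigma_{pp}\ge1/\sigma_{xx}$. The QFI is $\frac12(\sigma_{xx}^2+\sigma_{pp}^2)-1\ge2C^2\sinh^22r$. Hence the Gaussian single-arm optimum satisfies
\begin{equation}
8C^2N(N+1)\le\mathcal F^{\rm S}_{\rm G}\le8C^2(N+1)^2 .
\label{FS}
\end{equation}
At equal input photon number, this is asymptotically four times the QFI of the two squeezed vacua of Ref.~\cite{Zhang}.

For arbitrary inputs, the argument leading to Eq.~(\ref{dlow}) gives $\delta^2\ge\mathcal E[\psi]$, where $\psi_n^2$ is now the distribution of $a^\dagger a$. Equation (\ref{low}) then yields $\delta\ge\kappa/[C(N+1)+1/2]$.

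To approach this bound, let the state after the NBS be $\sum_n\psi_n|n\rangle|\tau\sqrt n\rangle$. Here the second factor is a coherent state, $\tau=S/C$, and $\psi$ obeys Eq.~(\ref{trial}). The canonical measurement in this orthonormal family has $\delta\le\kappa/\ell$. Neighboring coherent states have overlap at least $1-1/(2n+2)$, so
\begin{equation}
\langle ab\rangle\ge\tau\sum_n(n+\tfrac12)\psi_n\psi_{n+1}\ge\tau(\bar n-W/2).
\end{equation}
Equation (\ref{bwd}) then gives $\langle K\rangle_{\rm in}+1\le\bar n/C+C+S\tau W$. At fixed $g$ we may therefore take $\ell=CN-O(1)$, and
\begin{equation}
\delta^{\rm S}_{\min}=\frac{\kappa}{N\cosh2g}\left[1+O(1/N)\right].
\label{dS}
\end{equation}
At large $N$, both criteria thus favor the single arm by the same factor $1+e^{-4g}$ in phase uncertainty. Table~\ref{tab} collects the results.

\section{Conclusion}

We have optimized the input of a lossless SU(1,1) interferometer at fixed gain and mean input photon number. Among Gaussian inputs, the QFI of the phase sum is maximized by two squeezed vacua mixed on a balanced beam splitter. This state strictly outperforms every product Gaussian input, keeps its QFI when the phase difference is unknown, and can be read out by homodyne detection. Among all inputs, the error for an unknown phase is minimized by a unique superposition of twin Fock states, and the minimum approaches $2\kappa e^{-2g}/N$.

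These optima refer to photons counted at the input, as in Ref.~\cite{Gong}. Part of the advantage comes from a better use of the amplifier, which puts more photons inside the interferometer. If those photons are the limited resource, the gain plays no role and Refs.~\cite{Matsubara,Berry} apply. The single-arm optima have been obtained only to leading order in $N$. Losses and an optical implementation of the measurement (\ref{can}) remain to be studied.

\begin{table}[h]
\caption{Precision at gain $g$ and mean input photon number $N$, with $C=\cosh2g$ and $S=\sinh2g$. The sign $\simeq$ denotes the leading term at large $N$. The first four rows refer to phase shifts in two arms.}
\label{tab}
\renewcommand\arraystretch{1.6}
\begin{tabular}{|l|c|c|c|}
\hline
input states & QFI, $\phi_d$ known & QFI, $\phi_d$ unknown & error $\delta$\\
\hline
vacuum $\otimes$ squeezed vacuum & $\simeq2C^2N^2$ \cite{Gong} & $(N+1)S^2$ \cite{You} & Eq.~(\ref{vac}), $\phi_d$ unknown\\
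\hline
product Gaussian & at most Eq.~(\ref{prod}) & at most Eq.~(\ref{prod}) & \\
\hline
all Gaussian & Eq.~(\ref{FG}), $\simeq2e^{4g}N^2$ & Eq.~(\ref{FG}), $\simeq2e^{4g}N^2$ & \\
\hline
all states & unbounded & unbounded & Eq.~(\ref{dmin}), $\simeq2\kappa e^{-2g}/N$\\
\hline
single arm, $\phi_2=0$ known & \multicolumn{2}{c|}{$\simeq8C^2N^2$ (all Gaussian)} & $\simeq\kappa/(CN)$ (all states)\\
\hline
\end{tabular}
\end{table}

\begin{thebibliography}{99}
\bibitem{Helstrom} C. W. Helstrom, \emph{Quantum Detection and Estimation Theory} (Academic, New York, 1976).
\bibitem{Holevo} A. S. Holevo, \emph{Probabilistic and Statistical Aspects of Quantum Theory} (North-Holland, Amsterdam, 1982).
\bibitem{Caves} C. M. Caves, Phys. Rev. D \textbf{23}, 1693 (1981).
\bibitem{Yurke} B. Yurke, S. L. McCall, and J. R. Klauder, Phys. Rev. A \textbf{33}, 4033 (1986).
\bibitem{Hudelist} F. Hudelist \emph{et al.}, Nat. Commun. \textbf{5}, 3049 (2014).
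\bibitem{Anderson} B. E. Anderson \emph{et al.}, Optica \textbf{4}, 752 (2017).
\bibitem{Linnemann} D. Linnemann \emph{et al.}, Phys. Rev. Lett. \textbf{117}, 013001 (2016).
\bibitem{Braunstein} S. L. Braunstein and C. M. Caves, Phys. Rev. Lett. \textbf{72}, 3439 (1994).
\bibitem{Sparaciari} C. Sparaciari, S. Olivares, and M. G. A. Paris, Phys. Rev. A \textbf{93}, 023810 (2016).
\bibitem{Li} D. Li \emph{et al.}, Phys. Rev. A \textbf{94}, 063840 (2016).
\bibitem{Gong} Q.-K. Gong, D. Li, C.-H. Yuan, Z. Y. Ou, and W. Zhang, arXiv:1608.00389.
\bibitem{You} C. You, S. Adhikari, X. Ma, M. Sasaki, M. Takeoka, and J. P. Dowling, Phys. Rev. A \textbf{99}, 042122 (2019).
\bibitem{Zeng} J. Zeng, D. Li, L. Q. Chen, W. Zhang, and C.-H. Yuan, arXiv:2302.09823.
\bibitem{Zhang} J.-D. Zhang, C. Li, L. Hou, and S. Wang, arXiv:2407.13433.
\bibitem{Guo} L. Guo, Q. Kang, T. Zhao, C. Liu, X. Su, and L. Hu, arXiv:2608.04476.
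\bibitem{Roy} A. Roy, R. Srikanth, and D. Pandey, arXiv:2609.09227.
\bibitem{Monras} A. Monras, Phys. Rev. A \textbf{73}, 033821 (2006).
\bibitem{Safranek} D. \v{S}afr\'anek and I. Fuentes, Phys. Rev. A \textbf{94}, 062313 (2016).
\bibitem{Matsubara} T. Matsubara, P. Facchi, V. Giovannetti, and K. Yuasa, New J. Phys. \textbf{21}, 033014 (2019).
\bibitem{Lv} C. Lv and R.-B. Liu, arXiv:2606.25768.
\bibitem{Sanders} B. C. Sanders, G. J. Milburn, and Z. Zhang, J. Mod. Opt. \textbf{44}, 1309 (1997).
\bibitem{Summy} G. S. Summy and D. T. Pegg, Opt. Commun. \textbf{77}, 75 (1990).
\bibitem{Bandilla} A. Bandilla, H. Paul, and H.-H. Ritze, Quantum Opt. \textbf{3}, 267 (1991).
\bibitem{Berry} D. W. Berry, M. J. W. Hall, M. Zwierz, and H. M. Wiseman, Phys. Rev. A \textbf{86}, 053813 (2012).
\bibitem{Weedbrook} C. Weedbrook \emph{et al.}, Rev. Mod. Phys. \textbf{84}, 621 (2012).
\bibitem{Rivas} \'A. Rivas and A. Luis, New J. Phys. \textbf{14}, 093052 (2012).
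\bibitem{Koekoek} R. Koekoek, P. A. Lesky, and R. F. Swarttouw, \emph{Hypergeometric Orthogonal Polynomials and Their $q$-Analogues} (Springer, Berlin, 2010).
\bibitem{Ismail} M. E. H. Ismail, J. Letessier, and G. Valent, J. Approx. Theory \textbf{55}, 337 (1988).
\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators} (Springer, Berlin, 1976).
\bibitem{Vallee} O. Vall\'ee and M. Soares, \emph{Airy Functions and Applications to Physics} (Imperial College Press, London, 2004).
\end{thebibliography}

\end{document}
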